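\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Irregular Diophantine quadruples]
{A Short Proof of the Finiteness Theorem for Irregular Diophantine Quadruples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive integers $a<b<c<d$ form a Diophantine quadruple when each of
their six pairwise products is one less than a square. The quadruple is
regular when
$$d=a+b+c+2abc+2\sqrt{(ab+1)(ac+1)(bc+1)}.$$
He and Togb\'e recently showed that $c<10^{338}$ and $d<10^{10^{24}}$ for
all other Diophantine quadruples. We give a short proof of these bounds.
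Apart from Matveev's theorem, it is elementary and self-contained.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Diophantine $m$-tuple} one means a set of $m$ positive integers
in which the product of any two different members is one less than a
square. The name recalls Diophantus, who found four rational numbers with
this property. The quadruple $\{1,3,8,120\}$ is Fermat's, and Euler
extended every Diophantine pair to a quadruple.

Arkin, Hoggatt and Straus \cite{AHS} did the same for triples. To a
Diophantine triple $\{a,b,c\}$ one attaches the two integers
\begin{equation}\label{eq:dpm}
 d_\pm(a,b,c)=a+b+c+2abc\pm2\sqrt{(ab+1)(ac+1)(bc+1)},
\end{equation}
and $\{a,b,c,d_+\}$ is always a Diophantine quadruple. A quadruple with
elements $a<b<c<d$ is \emph{regular} when $d=d_+(a,b,c)$, and
\emph{irregular} otherwise. A triple with elements $a<b<c$ is an
\emph{Euler triple} when $c=a+b+2\sqrt{ab+1}$. No irregular quadruple is
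known, and none is expected \cite{AHS,DP}.

\begin{conjecture}[Regularity conjecture]\label{conj}
All Diophantine quadruples are regular.
\end{conjecture}

One consequence of the conjecture, that Diophantine quintuples do not
exist, is a theorem of He, Togb\'e and Ziegler \cite{HTZ}. Dujella
\cite{D04} had shown earlier that their number is finite. For irregular
quadruples, finiteness was established only recently, by He and Togb\'e
\cite{HT}. The purpose of this paper is to give a simpler proof of their
result.

\begin{theorem}[He and Togb\'e]\label{thm:main}
If $a<b<c<d$ form an irregular Diophantine quadruple, then
\[
 c<10^{338},\qquad d<10^{10^{24}}.
\]
In particular, the set of irregular Diophantine quadruples is finite.
\end{theorem}

Work on Conjecture~\ref{conj} before \cite{HT} followed two main
directions. In the first, begun by Baker and Davenport \cite{BD}, the
conjecture is verified when the smallest two or three elements lie in a
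given family; Table~\ref{tab} shows a sample. In the second, one counts the
$d>c$ that extend an arbitrary triple. There are at most eleven by Fujita
and Miyazaki \cite{FM}, and at most eight by Cipu, Fujita and Miyazaki
\cite{CFM}.

\begin{table}[htbp]
\caption{Some families in which regularity is known.}\label{tab}
\centering
\begin{tabular}{@{}lc@{}}
\hline
Smallest elements & References\\
\hline
$\{1,3,8\}$ & \cite{BD}\\
$\{1,3\}$ & \cite{DP}\\
$\{k-1,k+1\}$ & \cite{BDM,Fujita}\\
$\{a,b\}$ with $b<a+4\sqrt a$ & \cite{FFT}\\
\hline
\end{tabular}
\end{table}

As in \cite{HT}, we describe $d$ by the indices of a system of Pell
equations, bound $c$ by a power of an index using the congruence method of
Dujella and Peth\H{o} \cite{DP}, and finish with a linear form in
logarithms. The middle step is the difficult one. In \cite{HT} it is
carried out separately for triples of degree zero, degree one and higher
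degree, and the last class is divided into five cases by the parity of the
indices and the size of $c$ relative to $b$. That argument also draws on
the classification of the initial solutions in \cite{D04,FM,CFM}, on the
bounds $c\ll b^4$ of \cite{FM,CFM}, and on the numerical lower bounds for
$b$ in \cite{CFF,FFT}.

We need none of these results. The savings have three sources.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item We reduce solutions by the \emph{squares} of the usual units. Two of
the Pell equations then have the same initial term automatically
(Lemma~\ref{lem:common}), and there are no parity cases.
\item A single inequality (Lemma~\ref{lem:G}) shows that the integers
arising from the congruences do not vanish. It holds however close $b$ is
to $a$.
\item A single inequality of Liouville type (Lemma~\ref{lem:liouville})
turns a linear congruence with small coefficients into a bound for $b$. It
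replaces the division by degree and by ranges of $c$, as well as the
expansion modulo $c^3$ used in \cite{HT}.
\end{enumerate}

Several ingredients are borrowed, although we include their proofs. The
expansions modulo $8c^2$, the linear form, the auxiliary element
$(z_0^2-1)/c$ and the use of a gap principle for the smaller quadruple
containing it go back to \cite{DP,D04}. From \cite{HT} we take the linear
congruence \eqref{eq:linear}, the use of the third Pell equation modulo $b$
for Euler triples, the squaring argument that opens
Section~\ref{sec:I}, and the second descent step in Section~\ref{sec:II}.
The quadratic form in Lemma~\ref{lem:liouville} also occurs in one subcase
of \cite[Proposition~7.5]{HT}.

Sections~\ref{sec:descent}--\ref{sec:congruences} prepare the descent, the
Pell equations and the congruences. The bound for $c$ in terms of an index
is proved in Sections~\ref{sec:euler} and~\ref{sec:non-euler}, and
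Theorem~\ref{thm:main} is deduced in Section~\ref{sec:logs}.

\section{Descent and a Liouville inequality}\label{sec:descent}

For a Diophantine triple with elements $a<b<c$, let $r,s,t$ be the positive
square roots of $ab+1$, $ac+1$, $bc+1$, and set
\[
 \alpha=r+\sqrt{ab},\qquad \beta=s+\sqrt{ac},\qquad \gamma=t+\sqrt{bc}.
\]
We have $a<r<b$. In particular, two elements of a Diophantine tuple differ
by at least $2$. From $\gamma/t>\beta/s$,
$\gamma/\sqrt{bc}<\beta/\sqrt{ac}$ and $t<c$ we get
\begin{equation}\label{eq:units}
 t/s<\gamma/\beta<\sqrt{b/a},\qquad \beta<\gamma<2c<\beta^2 .
\end{equation}

The polynomial
\[
 F(a,b,c,d)=(a+b-c-d)^2-4(ab+1)(cd+1)
\]
is symmetric in its four variables, and its roots in $d$ are the numbers
$d_\pm$ of \eqref{eq:dpm}. The next lemma is standard; compare
\cite[Sections~3 and~4]{HTZ}.

\begin{lemma}\label{lem:descent}
Let $a<b<c$ form a Diophantine triple.
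\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item We have $d_+>4abc+a+b+c$ and $0\leq d_-<c$.
\item We have $c\geq a+b+2r$, with equality if and only if $d_-=0$.
\item If $d_->0$, then $\{a,b,d_-\}$ is a Diophantine triple and
$c=d_+(a,b,d_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound for $d_+$ follows from $rst>abc$. Expanding shows that
\[
 ad_-+1=(rs-at)^2,\qquad bd_-+1=(rt-bs)^2,\qquad cd_-+1=(cr-st)^2,
\]
so $d_-\geq0$. Now $d_-d_+=(c-a-b)^2-4r^2<c^2$. This gives $d_-<c$, and it
gives (ii) because $a+b-c<2r$. If $d_->0$, then $d_-\ne a,b$, as $a^2+1$
and $b^2+1$ are not squares. Thus $\{a,b,d_-\}$ is a Diophantine triple.
The number $c$ is a root of $F(a,b,d_-,\,\cdot\,)$ exceeding $a$, $b$ and
$d_-$, so by (i) it is the larger root.
\end{proof}

For fixed $a,g$ and large $b$, the ratio $d_+(a,b,g)/b$ is close to a
quadratic irrational, and so it stays away from fractions of small height.
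We use this in the following form.

\begin{lemma}\label{lem:liouville}
Let $\{a,b,g\}$ be a Diophantine triple, its elements taken in any order,
and let $D=d_+(a,b,g)$. If $p\geq1$ and $v$ are integers with
$pb\equiv v\pmod D$, then
\[
 b\leq2p\,(p+|v|).
\]
\end{lemma}

\begin{proof}
We may assume $|v|<b$. Then $pb-v=qD$ with $q\geq1$ and $qD<(p+1)b$. Since
$D>(4ag+1)b$, it follows that $(4ag+1)q\leq p$.

Let $\kappa=4ag+2$ and $Q(X,Y)=X^2-\kappa XY+Y^2$. The discriminant
$\kappa^2-4$ is not a square, so $|Q(q,p)|\geq1$. Comparing $Q(qb,pb)$ with
$Q(qb,qD)$, we find
\begin{equation}\label{eq:Q}
 b^2Q(q,p)=q^2Q(b,D)+v\,(pb+qD-\kappa qb).
\end{equation}
As $1\leq\kappa q\leq2p$, the last factor is at most $2pb$ in absolute
value. The equation $F(a,g,b,D)=0$ reads
\[
 Q(b,D)=2(a+g)(b+D)+4-(a-g)^2,
\]
and $4\leq(a-g)^2\leq(a+g)D$. Hence
\[
 0\leq q^2Q(b,D)\leq4agq\,(qb+qD)\leq p\,(q+p+1)b\leq2p^2b .
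\]
Thus \eqref{eq:Q} gives $b^2\leq2p^2b+2pb|v|$.
\end{proof}

\section{Pell equations}\label{sec:pell}

From now on $a<b<c<d$ form a Diophantine quadruple, and $x<y<z$ are the
positive square roots of $ad+1$, $bd+1$, $cd+1$. They satisfy
\begin{equation}\label{eq:pell}
 ay^2-bx^2=a-b,\qquad az^2-cx^2=a-c,\qquad bz^2-cy^2=b-c.
\end{equation}
The following variant of \cite[Lemma~1]{D04} uses even exponents only.

\begin{lemma}\label{lem:pell}
Let $A<B$ and $R$ be positive integers with $AB+1=R^2$, and let
$\omega=R+\sqrt{AB}$. For each solution of $AY^2-BX^2=A-B$ in positive
integers there are an integer solution $(X_0,Y_0)$ with $X_0>0$ and an
integer $j\geq0$ such that
\begin{equation}\label{eq:orbit}
 Y\sqrt A+X\sqrt B=\bigl(Y_0\sqrt A+X_0\sqrt B\bigr)\omega^{2j},
 \qquad |Y_0|<B,\qquad Y_0\equiv Y\pmod{2B}.
\end{equation}
If $j\geq1$, then $Y^2\geq B(B-A)\omega^{4j-4}$.
\end{lemma}

\begin{proof}
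Write $X\sqrt B=\sqrt{B-A}\cosh\tau$ and $Y\sqrt A=\sqrt{B-A}\sinh\tau$
with $\tau>0$. Let $\theta=\log\omega$, so that $\sinh\theta=\sqrt{AB}$.
Multiplying $Y\sqrt A+X\sqrt B$ by $\omega^{-2}=1+2AB-2R\sqrt{AB}$ produces
another integer solution, lowers $\tau$ by $2\theta$, and preserves $Y$
modulo $2B$. After some number $j\geq0$ of steps the parameter lies in
$[-\theta,\theta]$, and then $|Y_0|\leq\sqrt{B(B-A)}<B$. If $j\geq1$, the
last assertion follows from
$\sinh\tau\geq\sinh((2j-1)\theta)\geq\omega^{2j-2}\sinh\theta$.
\end{proof}

\begin{lemma}\label{lem:common}
There are integers $m,n,x_0,y_0\geq1$, $z_0\ne0$ and $e$, with
$0\leq e<c$, such that
\begin{gather}
 ae+1=x_0^2,\qquad be+1=y_0^2,\qquad ce+1=z_0^2,\label{eq:e}\\
 z\sqrt a+x\sqrt c=\bigl(z_0\sqrt a+x_0\sqrt c\bigr)\beta^{2m},\qquad
 z\sqrt b+y\sqrt c=\bigl(z_0\sqrt b+y_0\sqrt c\bigr)\gamma^{2n}.
 \label{eq:mn}
\end{gather}
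Moreover,
\begin{equation}\label{eq:d-size}
 \max\{\beta^{4m-4},\gamma^{4n-4}\}<d<c\gamma^{4n}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pell} to the last two equations in \eqref{eq:pell}.
Both values of $Y_0$ lie in $(-c,c)$ and are congruent to $z$ modulo $2c$,
so they are the same integer $z_0$. Since $z_0^2\equiv z^2\equiv1\pmod c$,
the number $e=(z_0^2-1)/c$ is an integer with $0\leq e<c$, and the two Pell
equations give \eqref{eq:e}. As $e<d$, neither $m$ nor $n$ is zero. The
lower bound in \eqref{eq:d-size} follows from the last assertion of
Lemma~\ref{lem:pell}, since $z^2=cd+1$ and $c-a>c-b\geq2$. The upper bound
follows from \eqref{eq:mn}, since $z\sqrt b+y\sqrt c>2\sqrt{bcd}$ and
$|z_0|\sqrt b<y_0\sqrt c<c\sqrt b$.
\end{proof}

We keep this notation. We also write $\lambda=\pm1$ for the sign of $z_0$,
and put $\Delta=m-n$ and $d_\pm=d_\pm(a,b,c)$.

\section{Congruences and index bounds}\label{sec:congruences}

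\begin{lemma}[{cf.\ \cite[Lemma~9]{D04}}]\label{lem:expansion}
In \eqref{eq:orbit} one has
\begin{align*}
 Y&\equiv Y_0+2B(AY_0j^2+RX_0j)\pmod{8B^2},\\
 X&\equiv X_0+2A(BX_0j^2+RY_0j)\pmod{8A^2}.
\end{align*}
\end{lemma}

\begin{proof}
Write $\omega^{2j}=U_j+V_j\sqrt{AB}$. Induction on $j$ gives
$U_j\equiv1+2ABj^2\pmod{8A^2B^2}$ and $V_j\equiv2Rj\pmod{8AB}$. Substitute
these in $Y=U_jY_0+BV_jX_0$ and $X=U_jX_0+AV_jY_0$.
\end{proof}

Comparing the two expansions of $z$ that come from \eqref{eq:mn}, we obtain
\begin{equation}\label{eq:Phi}
 4c\mid\Phi,\qquad\text{where}\quad
 \Phi=z_0(bn^2-am^2)+ty_0n-sx_0m .
\end{equation}
Next we compare the sizes of the two representations. Put
\[
 \delta=\frac{x_0\sqrt{bc}+z_0\sqrt{ab}}{y_0\sqrt{ac}+z_0\sqrt{ab}},
 \qquad \Lambda=\delta\beta^{2m}\gamma^{-2n}-1 .
\]

\begin{lemma}\label{lem:sizes}
We have $0<\Lambda<1/d$ and $1<\delta<c^2$. Furthermore,
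\[
 \beta^m<\gamma^n,\qquad \gamma^{n-2}<\beta^{m-2}.
\]
\end{lemma}

\begin{proof}
Let $(\xi,\eta,\zeta)=(x/\sqrt a,\,y/\sqrt b,\,z/\sqrt c)$, and define
$(\xi_0,\eta_0,\zeta_0)$ in the same way from $(x_0,y_0,z_0)$. Then
$\xi>\eta>\zeta>\sqrt d>\xi_0>\eta_0>|\zeta_0|$, and
$\xi^2-\eta^2=\xi_0^2-\eta_0^2=1/a-1/b$. By \eqref{eq:mn},
\[
 \Lambda=\frac{\xi+\zeta}{\eta+\zeta}-1
 =\frac{1/a-1/b}{(\xi+\eta)(\eta+\zeta)},\qquad
 \delta-1=\frac{\xi_0+\zeta_0}{\eta_0+\zeta_0}-1
 =\frac{1/a-1/b}{(\xi_0+\eta_0)(\eta_0+\zeta_0)}.
\]
Hence $0<\Lambda<1/d$. Also $\Lambda<\delta-1$, which says that
$\beta^m<\gamma^n$. The last denominator exceeds
$\eta_0^2-\zeta_0^2=1/b-1/c$, so
\[
 1<\delta<\frac{b(c-a)}{a(c-b)}<\frac{t^4}{s^4}
 <\frac{\gamma^4}{\beta^4}<c^2 .
\]
Here we used \eqref{eq:units} and the identity
\[
 a(c-b)t^4-b(c-a)s^4=c(b-a)\bigl(abc(c-a-b)-2ab-1\bigr),
\]
whose right side is positive by Lemma~\ref{lem:descent}(ii). As
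$\Lambda>0$, we conclude that
$\gamma^{2n}<\delta\beta^{2m}<\gamma^4\beta^{2m-4}$.
\end{proof}

\begin{lemma}\label{lem:gap}
If the quadruple is irregular, then $2\leq n<m<2n$ and $d>c^4$.
\end{lemma}

\begin{proof}
From $\beta^m<\gamma^n<\beta^{2n}$ we get $m<2n$. Suppose that $n=1$, and
hence $m=1$. Multiplying the equations \eqref{eq:mn} by $\beta^{-2}$ and
$\gamma^{-2}$, we see that $w=(z-z_0)/(2c)$ equals both $sx-az$ and
$ty-bz$. Thus $a$ and $b$ are the two roots of $(w+Tz)^2=(Tc+1)(Td+1)$,
that is, of
\[
 T^2-(c+d-2wz)T+w^2-1=0 .
\]
So $w^2=ab+1$ and $c+d-a-b=2wz$. This gives $F(a,b,c,d)=0$, and hence
$d=d_+$, which was excluded.

Therefore $n\geq2$, and $\beta^{n-2}\leq\gamma^{n-2}<\beta^{m-2}$ gives
$m>n$. In particular $m\geq3$, so $d>\beta^8>c^4$ by \eqref{eq:d-size}.
\end{proof}

We say that the quadruple has \emph{type I} if $e=0$, \emph{type II} if
$e=d_->0$, and \emph{type III} otherwise.

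\begin{lemma}\label{lem:types}
In type \textup{III} one has $c>\max\{b,e\}^4$. In all types $c>4abe$.
\end{lemma}

\begin{proof}
In type III, \eqref{eq:e} shows that $e\ne a,b$ and that $\{a,b,e,c\}$ is a
Diophantine quadruple. Its two largest elements are $\max\{b,e\}$ and $c$.
It is irregular, because $e\ne d_\pm$ means that $F(a,b,c,e)\ne0$. Applying
Lemma~\ref{lem:gap} to it gives $c>\max\{b,e\}^4$. This exceeds $4abe$,
since the largest element of a triple is greater than $4$. In type II the
bound $c>4abe$ comes from Lemma~\ref{lem:descent}, and in type I it is
trivial.
\end{proof}

The heart of the proof is the following bound.

\begin{proposition}\label{prop:key}
Every irregular quadruple satisfies $c<9H^8$, where $H=2(n+1)^2$.
\end{proposition}

We argue by contradiction. Until the end of Section~\ref{sec:non-euler} we
assume that
\begin{equation}\label{eq:hyp}
 \text{the quadruple is irregular and}\quad c\geq9H^8 .
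\end{equation}
By Lemma~\ref{lem:gap} we then have $1\leq\Delta\leq n-1$ and $H\geq18$, so
$\log c>24$. For $\mu\in\{0,\pm1\}$ put
\[
 G_\mu=bn(n+\mu)-am(m+\mu).
\]

\begin{lemma}\label{lem:G}
We have $(b+m+n)\Delta<G_\mu<bH/2$.
\end{lemma}

\begin{proof}
The upper bound is clear. By Lemma~\ref{lem:sizes} and \eqref{eq:units},
$c^\Delta<\beta^{2\Delta}<(\gamma/\beta)^{2n}<(b/a)^n$. Taking logarithms
and using $\log(b/a)<(b-a)/a$, we get $24a\Delta<(b-a)n$. Now
\[
 G_\mu=(b-a)n(n+\mu)-a\Delta(m+n+\mu)\geq(b-a)n(n-1)-3an\Delta .
\]
One half of $(b-a)n(n-1)$ is at least $(b-a)\Delta$. The other half is at
least $(b-a)n^2/4>6an\Delta$. Hence
$G_\mu>(b+a(3n-1))\Delta\geq(b+m+n)\Delta$.
\end{proof}

When $e=d_-$, the square roots can be removed from \eqref{eq:Phi}. Put
\[
 M=2m^2+\lambda(m+n),\qquad N=2n^2+\lambda(m+n).
\]
Lemmas~\ref{lem:gap} and~\ref{lem:G} give
\begin{gather}
 0<N<M,\qquad N<H,\qquad M+\Delta\leq2m(m+1)<4H,\label{eq:MN}\\
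 Nb-Ma=2G_\lambda+\lambda\Delta(a+b)>0 .\label{eq:positive}
\end{gather}

\begin{lemma}\label{lem:linear}
If $e=d_-$, the value $0$ being allowed, then
\begin{equation}\label{eq:linear}
 Nb-Ma\equiv\lambda\Delta e\pmod c .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry $b$ is a root of $F(a,e,c,\,\cdot\,)$. It is the smaller root
because $b<c$, so $b=a+e+c+2aec-2sx_0|z_0|$. Thus
$2sx_0|z_0|\equiv a+e-b\pmod c$, and in the same way
$2ty_0|z_0|\equiv b+e-a\pmod c$. Since $z_0^2\equiv1\pmod c$, we find that
$2z_0\Phi\equiv Nb-Ma-\lambda\Delta e\pmod c$. Now use \eqref{eq:Phi}.
\end{proof}

\section{Euler triples}\label{sec:euler}

Let $c=a+b+2r$. Then $t=b+r$ and $c<4b$, so Lemma~\ref{lem:types} gives
$e=0=d_-$. Hence $x_0=y_0=1$ and $z_0=\lambda$. By \eqref{eq:positive} and
\eqref{eq:linear},
\begin{equation}\label{eq:euler-c}
 Nb-Ma=kc\qquad\text{for an integer $k$ with }0<k<N .
\end{equation}

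A second relation comes from $y$. Lemma~\ref{lem:expansion} for the pair
$(b,c)$ gives
\[
 y\equiv1+2b(cn^2+\lambda tn)\pmod{8b^2}.
\]
In particular $y\equiv1\pmod{2b}$, so Lemma~\ref{lem:pell} for the pair
$(a,b)$ gives
\[
 y\sqrt a+x\sqrt b=\bigl(\sqrt a+\sqrt b\bigr)\alpha^{2l},\qquad l\geq0 .
\]
As $x<y<z$, this equation and \eqref{eq:mn} imply
$\alpha^{2l}<y<\gamma^{2n}$. Since $\alpha^2>2b+2r>\gamma$, we have
$l<2n$. Lemma~\ref{lem:expansion} for the pair $(a,b)$ now yields
$al^2+rl\equiv cn^2+\lambda tn\pmod b$. We double this congruence and use
$2r\equiv2t\equiv c-a\pmod b$. The result is
\begin{equation}\label{eq:euler-b}
 La\equiv Pc\pmod b,\qquad
 L=2l^2-l+\lambda n,\qquad P=2n^2-l+\lambda n .
\end{equation}
Here $-n\leq L<4H$ and $n<(2n-1)(n-1)\leq P<H$. Because $k<M<4H$ and $k<H$,
the integer $J=MP+kL$ satisfies $0<J<8H^2$.

By \eqref{eq:euler-c} we have $Ma\equiv-kc\pmod b$. Together with
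\eqref{eq:euler-b}, this shows that $b$ divides $Ja$ and $Jc$. Hence $b$
divides $2rJ=J(c-a-b)$, and so $b\mid2J$, as $\gcd(b,r)=1$. Therefore
$c<4b<64H^2$, contrary to \eqref{eq:hyp}.

\section{Non-Euler triples}\label{sec:non-euler}

Now let $d_->0$. We take the three types in turn.

\subsection{Type I}\label{sec:I}

Here $x_0=y_0=1$ and $z_0=\lambda$, so $\Phi=\lambda G_0+tn-sm$. If $\Phi$
were zero, then $G_0$ would divide
\[
 (tn)^2-(sm)^2=cG_0-(m+n)\Delta,
\]
whereas $0<(m+n)\Delta<G_0$ by Lemma~\ref{lem:G}. So $\Phi\ne0$. As
$0<G_0<bn^2$ and $0<sm<2tn$, it follows from \eqref{eq:Phi} that
$4c<bn^2+tn$. Since $(tn)^2\leq2c\cdot bn^2$, this forces
\begin{equation}\label{eq:I}
 2c<bn^2 .
\end{equation}

Put $g=d_-$ and $u=\sqrt{ag+1}$. By Lemma~\ref{lem:descent}, $u$ is an
integer and $c=d_+(a,b,g)>4abg$. Thus $8ag<n^2$ by \eqref{eq:I}, and
consequently
\[
 2u\leq n-1,\qquad a+g<n^2/4,\qquad am^2<n^4/2,\qquad sm<n^2\sqrt c .
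\]
The equation $F(a,g,b,c)=0$ says that $2ut=b+c-a-g$. So the divisibility of
$2u\lambda\Phi$ by $c$ takes the form $pb\equiv v\pmod c$, where
\[
 p=2un^2+\lambda n,\qquad v=2u(am^2+\lambda sm)+\lambda n(a+g).
\]
We have $0<p<n^3$ and $p+|v|<n^5+n^3\sqrt c<2n^3\sqrt c$.
Lemma~\ref{lem:liouville} gives $b<4n^6\sqrt c$. Then \eqref{eq:I} yields
$c<4n^{16}$, contrary to \eqref{eq:hyp}.

\subsection{Type II}\label{sec:II}

By \eqref{eq:positive} and \eqref{eq:linear},
$2G_\lambda\equiv\lambda\Delta(e-a-b)\pmod c$. Also
$(e-a-b)^2\equiv4r^2\pmod c$, because $F(a,b,c,e)=0$. Hence $c$ divides
$4(G_\lambda^2-r^2\Delta^2)$. By Lemma~\ref{lem:G} this integer is positive
and less than $b^2H^2$. In view of \eqref{eq:hyp}, we get
\begin{equation}\label{eq:II}
 b>3H^3 .
\end{equation}
It suffices to find a congruence to which Lemma~\ref{lem:liouville} applies
with $p=N$ and $|v|<\frac43H^2$. Indeed, the lemma then gives
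$b<2H^2+\frac83H^3<3H^3$, contrary to \eqref{eq:II}.

Suppose first that the two sides of \eqref{eq:linear} are different. Then
$c<Hb+\Delta e$. By \eqref{eq:II} and Lemma~\ref{lem:types} we have
$\Delta e<be<c/4$. So $3abe<\frac34c<Hb$, that is, $ae<H/3$. We use
\eqref{eq:linear} itself, with modulus $c=d_+(a,b,e)$ and
$v=Ma+\lambda\Delta e$. Here $|v|\leq(M+\Delta)ae<\frac43H^2$ by
\eqref{eq:MN}.

Suppose next that $Nb-Ma=\lambda\Delta e$. By \eqref{eq:positive} and
Lemma~\ref{lem:G}, we have $\lambda=1$ and $e-a-b=2G_1/\Delta>2b>2r$. Thus
$e$ is the largest element of the triple $\{a,b,e\}$, and this is not an
Euler triple. Lemma~\ref{lem:descent} gives $e=d_+(a,b,f)$ with
$f=d_-(a,b,e)>0$. Hence $4ab<e\leq\Delta e<Hb$, so $a<H/4$. This time we
use the congruence $Nb\equiv Ma\pmod e$, in which $0<v=Ma<H^2$.

\subsection{Type III}\label{sec:III}

Since $e\geq1$, the number $(sx_0)^2-a^2z_0^2=a(c+e-a)+1$ lies strictly
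between $0$ and $(2a+1)z_0^2$. So $sx_0=(a+\theta_1)|z_0|$ with
$0<\theta_1<1$. Likewise $ty_0=(b+\theta_2)|z_0|$ with $0<\theta_2<1$.
Therefore
\[
 \Phi=z_0\bigl(G_\lambda+\lambda(\theta_2n-\theta_1m)\bigr).
\]
By Lemma~\ref{lem:G} we have $|\theta_2n-\theta_1m|<m<G_\lambda<bH/2$, so
$0<|\Phi|<|z_0|bH$. Now \eqref{eq:Phi} gives $16c^2<2ce\,b^2H^2$. Since
$eb^2<c^{3/4}$ by Lemma~\ref{lem:types}, we obtain $c<H^8$, contrary to
\eqref{eq:hyp}.

This completes the proof of Proposition~\ref{prop:key}.\qed

\section{The three-logarithm estimate}\label{sec:logs}

Let $h$ denote the absolute logarithmic Weil height. We use Matveev's
theorem \cite{Matveev} in the form given by Bugeaud, Mignotte and Siksek,
specialized to three numbers.

\begin{theorem}[Matveev; see {\cite[Theorem~9.4]{BMS}}]\label{thm:matveev}
Let $\rho_1,\rho_2,\rho_3$ be positive elements of a number field
$K\subset\mathbf R$ of degree $d_K$. Let $b_1,b_2,b_3$ be nonzero integers
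of absolute value at most $B$, and let
$A_i\geq\max\{d_Kh(\rho_i),|\log\rho_i|,0.16\}$. If
$\rho_1^{b_1}\rho_2^{b_2}\rho_3^{b_3}\ne1$, then
\[
 \log\bigl|\rho_1^{b_1}\rho_2^{b_2}\rho_3^{b_3}-1\bigr|
 >-1.4\cdot30^6\cdot3^{4.5}\,d_K^2(1+\log d_K)\,(1+\log B)\,A_1A_2A_3 .
\]
\end{theorem}

For $d_K=4$ one has
$1.4\cdot30^6\cdot3^{4.5}d_K^2(1+\log d_K)<5.47\cdot10^{12}$.

\begin{proposition}\label{prop:logs}
For an irregular quadruple, the number $\nu=n+1$ satisfies
\[
 \nu<2.2\cdot10^{13}\,(\log2c)^2\log(11\nu).
\]
\end{proposition}

\begin{proof}
The field $K=\mathbf Q(\sqrt{ab},\sqrt{ac})$ has degree $4$, because $ab$,
$ac$ and $bc$ are not squares. It contains $\delta$ and the quadratic units
$\beta$ and $\gamma$, whose heights are $\frac12\log\beta$ and
$\frac12\log\gamma$. The numerator and the denominator in the definition of
$\delta$ are algebraic integers, and all their conjugates are at most
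$2x_0\sqrt{bc}$ in absolute value. By Lemma~\ref{lem:types} we have
$bx_0^2=b(ae+1)<c$. The product formula therefore gives $h(\delta)<\log2c$.
Also $0<\log\delta<2\log c$ by Lemma~\ref{lem:sizes}.

We may thus apply Theorem~\ref{thm:matveev} to
$\Lambda=\beta^{2m}\gamma^{-2n}\delta-1>0$ with
\[
 A_1=2\log2c,\qquad A_2=2\log\gamma,\qquad A_3=4\log2c,\qquad B=4n .
\]
By \eqref{eq:d-size} and Lemma~\ref{lem:sizes},
\[
 4(n-1)\log\gamma<\log d<-\log\Lambda
 <5.47\cdot10^{12}\cdot16\,(\log2c)^2(1+\log4n)\log\gamma .
\]
Hence $n-1<2.188\cdot10^{13}(\log2c)^2\log(11n)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:key} gives $c<2304\nu^{16}$, so $2c<(2\nu)^{16}$. By
Proposition~\ref{prop:logs},
\[
 \frac{\nu}{(\log2\nu)^2\log(11\nu)}<5.632\cdot10^{15}.
\]
The left side increases for $\nu\geq11$. At $\nu=7\cdot10^{20}$ we have
$\log2\nu<48.7$ and $\log(11\nu)<50.4$, so its value there is greater than
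$5.8\cdot10^{15}$. Therefore $\nu<7\cdot10^{20}$, and
\[
 c<2304\,(7\cdot10^{20})^{16}<8\cdot10^{336}<10^{338}.
\]
Finally, \eqref{eq:d-size} and \eqref{eq:units} give
$d<c\gamma^{4n}<(2c)^{4\nu}$, whence
\[
 \log_{10}d<4\cdot7\cdot10^{20}\cdot338<10^{24}.\qedhere
\]
\end{proof}

\end{document}
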